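\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\triv}{\theta_{\mathrm{triv}}}
\newcommand{\unit}{\theta_{\mathrm{top}}}

\title{Primitive orthogonal idempotents for finite monoids\\ over the integers}
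\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a recursive construction of complete systems of primitive orthogonal
idempotents for every finite monoid, with coefficients in $\bbZ$, in any
Dedekind domain, or in any connected commutative ring with enough roots of
unity. It rests on an equivalence between decomposing the identity and
decomposing a vector in a cone. Over $\bbZ$, the size of a complete system is
not an invariant of the monoid, and finding even one such system is NP-hard.
\end{abstract}

\section{Introduction}

Berg, Bergeron, Bhargava and Saliola \cite{BBBS} found a recursive formula for a
complete system of primitive orthogonal idempotents of $\bbC M$ when $M$ is a
finite \emph{$\calR$-trivial} monoid. This class contains the left regular bands
\cite{Br, Sa}, the $0$-Hecke monoids \cite{De} and the $\calJ$-trivial monoids
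\cite{DHST}. Nijholt, Rink and Schwenker \cite{NRS} then gave an algorithm for
the same class over $\bbZ$, and thereby over any ring with a known complete
system. Integral idempotents of $\calR$-trivial monoids are used in the work of
Benson and Lim \cite{BL} and in Steinberg's integral quiver presentations
\cite{St26}. Over fields one can go further: left regular bands of groups are
treated in \cite{BBS, St24}, given the idempotents of their subgroups, and
general computational methods are surveyed in \cite{Bre}.

The integral constructions work because, for $\calR$-trivial $M$, the ring
$\bbZ M$ is a product of copies of $\bbZ$ modulo a nilpotent ideal. A general
monoid has no such ideal, and there is no evident set by which to index the
idempotents. In this paper we remove the hypothesis on $M$ altogether.

The key is to attach to an idempotent its \emph{type}, the list of its ranks on
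modules over fields of all characteristics. In Section \ref{types} we show that
over $\bbZ$ a type is an integer vector with one coordinate for each regular
$\calJ$-class, lying in a cone defined by the simple modules. In Section
\ref{constructing} we give a formula that splits off, from a given idempotent, an
idempotent of any type which the cone permits. Hence an idempotent of $\bbZ M$
is primitive exactly when its type is indecomposable in the cone, and every
decomposition of the type of $1$ into indecomposables is realized by a
recursively constructed complete system (Theorem \ref{main}). The construction
works over all Dedekind domains, and over all connected commutative rings with
enough roots of unity. When the subgroups of $M$ are trivial the last condition
is empty. In particular we recover a complete system indexed by the lattice of
\cite{BBBS} when $M$ is $\calR$-trivial.

Our construction involves choices, and one would prefer a closed formula that is
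quick to evaluate. Section \ref{hard} shows that none exists unless
$\mathrm{P}=\mathrm{NP}$: it is NP-hard to find any complete system of $\bbZ M$
from the multiplication table of $M$, even modulo $2$. For commutative rings
that are free of finite rank over $\bbZ$, by contrast, the problem is solvable
in polynomial time \cite{LS}. The appendix treats the full transformation monoid,
and gives a monoid of order $200$ with complete systems of sizes $14$ and $15$.

Several ingredients are classical. Section \ref{types} extends to monoids Swan's
theorem that projective $\bbZ G$-modules are rationally free \cite{Sw} (see also
\cite{Co}), and it uses the decomposition map for monoids studied in \cite{St23}.
As an existence statement, Proposition \ref{split} is a local--global principle
of the kind due to Roiter and Jacobinski for lattices over orders; see
\cite{Ja, LO}. Our proof makes it explicit by means of the inverse of a bordered
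matrix, a device familiar from the theory of generalized inverses.

\section{Types of idempotents}\label{types}

Throughout, $M$ is a finite monoid and $R$ is a \emph{connected} commutative
ring, that is, a nonzero one whose only idempotents are $0$ and $1$. Fields count
as Dedekind domains. Two elements of $M$ are $\calJ$-equivalent if they generate
the same two-sided ideal, and a $\calJ$-class is \emph{regular} if it contains an
idempotent. Choose idempotents $e_1,\dots,e_n$, one in each regular
$\calJ$-class, numbered so that $e_i\in Me_jM$ implies $i\le j$. Let $G_i$ be the
group of units of $e_iMe_i$. We need the Clifford--Munn--Ponizovskii theorem
\cite[Theorem 5.5]{StBook}.

\begin{thm}\label{cmp}
Let $k$ be a field. Each simple $kM$-module $V$ has an \emph{apex}: an index $i$
such that, for $m\in M$, we have $mV\ne0$ if and only if $e_i\in MmM$. The map
$V\mapsto e_iV$ is a bijection from the isomorphism classes of simple
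$kM$-modules with apex $i$ to those of simple $kG_i$-modules.
\end{thm}

If $V$ has apex $i$, then $e_jV=0$ for $j<i$. Consequently $V\mapsto(e_iV)_i$
induces a unitriangular isomorphism of Grothendieck groups
\begin{equation}\label{res}
G_0(kM)\cong\bigoplus_{i=1}^n G_0(kG_i).
\end{equation}

\begin{defn}
A \textbf{test module} is a finite dimensional $kM$-module $V$, where $k$ is a
field equipped with a homomorphism $R\to k$. The \textbf{type} of an idempotent
$r\times r$ matrix $x$ over $RM$ is the function on test modules given by
\[
[x](V)=\dim_k xV^r .
\]
Let $\calT$ be the additive group generated by these functions, ordered
pointwise, and let $\calT^+=\{t\in\calT: t\ge0\}$. An \textbf{atom} is a nonzero
element of $\calT^+$ that is not a sum of two nonzero elements of $\calT^+$.
\end{defn}

We call all elements of $\calT$ types. They are additive on short exact sequences
and unchanged by extension of $k$, so inequalities between them can be checked on
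simple modules. We have $[x+y]=[x]+[y]$ for orthogonal idempotents, and
$[ab]=[ba]$ whenever $ab$ and $ba$ are both idempotent.

\begin{lemma}\label{basic}
An idempotent of type $0$ is zero. Every element of $\calT^+$ is a sum of atoms.
\end{lemma}
\begin{proof}
The $R$-module $x(RM)^r$ is finitely generated and projective, and $[x](kM)$ is
its rank at the point $R\to k$. Since $R$ is connected, this rank does not depend
on the point, and $x=0$ if it vanishes. Thus $t(kM)$ is independent of $k$ for
all $t\in\calT$. Every simple $kM$-module occurs in $kM$, so $t(kM)$ is a positive
integer when $0\neq t\in\calT^+$. The second claim follows by induction on it.
\end{proof}

Let $N$ be the least common multiple of the exponents of the $G_i$, and let $N_0$
be the largest divisor of $N$ that is invertible in $R$. Put
$\zeta_d=\exp(2\pi\sqrt{-1}/d)$.

\begin{defn}
The ring $R$ has \textbf{enough roots of unity} for $M$ if there is a
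homomorphism $\bbZ[\zeta_{N_0}]\to R$. In that case we fix one. For a subgroup
$H$ of some $G_i$ whose order is invertible in $R$, and a linear character
$\lambda$ of $H$, we then have the idempotent
\[
\varepsilon_{H,\lambda}=\frac1{|H|}\sum_{h\in H}\lambda(h)^{-1}h\in RM.
\]
\end{defn}

\begin{eg}
The ring $\bbZ$ has enough roots of unity for every $M$, since $N_0=1$. So does
every algebraically closed field. If all subgroups of $M$ are trivial, then every
connected ring has enough roots of unity for $M$.
\end{eg}

The aim of this section is to show that the $\varepsilon_{H,\lambda}$ account for
all types. We begin with a standard consequence of Brauer's induction theorem.

\begin{lemma}\label{brauer}
Let $\Pi$ be a set of primes. Let $\chi$ be a virtual character of a finite group
$G$ that vanishes on every element whose order is divisible by a prime in $\Pi$.
Then $\chi$ is an integer combination of characters $\Ind_H^G\lambda$, with
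$\lambda$ linear and $|H|$ divisible by no prime in $\Pi$.
\end{lemma}
\begin{proof}
By Brauer's theorem \cite[\S10]{Se}, $1=\sum_E\Ind_E^G\psi_E$ for virtual
characters $\psi_E$ of nilpotent subgroups $E$. Then
$\chi=\sum_E\Ind_E^G(\chi|_E\,\psi_E)$, so we may assume that $G$ is nilpotent.
Write $G=G_\Pi\times H$, with $G_\Pi$ the Hall $\Pi$-subgroup, and
$\chi=\sum_\sigma\varphi_\sigma\otimes\sigma$, where $\sigma$ runs over the
irreducible characters of $H$. Each $\varphi_\sigma$ vanishes off the identity,
so it is $\langle\varphi_\sigma,1\rangle$ times the regular character of $G_\Pi$.
Thus $\chi=\sum_\sigma\langle\varphi_\sigma,1\rangle\Ind_H^G\sigma$. Finally,
each $\sigma$ is induced from a linear character, as $H$ is nilpotent.
\end{proof}

\begin{thm}\label{swan}
If $R$ has enough roots of unity for $M$, then $\calT$ is generated by the types
$[\varepsilon_{H,\lambda}]$.
\end{thm}
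\begin{proof}
Put $\Lambda=\bbZ[\zeta_N]$ and $K=\bbQ(\zeta_N)$. The $R$-algebra
$R\otimes_{\bbZ[\zeta_{N_0}]}\Lambda$ is free of finite rank. Let $R'$ be a
nonzero direct factor of it of least rank. Then $R'$ is connected. Every
homomorphism from $R$ to an algebraically closed field $k$ extends to $R'$,
because $k\otimes_RR'$ is nonzero and finite dimensional. So it suffices to
compare types over algebraically closed fields $k$ equipped with a map $R'\to k$.

Let $k$ be such a field, of characteristic $p\ge0$. We use the following facts
from \cite[\S12.3 and \S\S15--18]{Se}. The group $G_0(KG_i)$ is the group of
virtual characters of $G_i$. Reduction of $\Lambda$-lattices gives a well defined
surjection $G_0(KG_i)\to G_0(kG_i)$. It is bijective if $p=0$. If $p>0$, its
kernel consists of the virtual characters vanishing on the $p$-regular elements,
and its image has rank equal to the number of $p$-regular classes. The kernel
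therefore spans the space of class functions vanishing on the $p$-regular
elements. Through \eqref{res}, these maps combine to a surjection
\[
d_k:G_0(KM)\to G_0(kM),\qquad K\otimes L\mapsto k\otimes L,
\]
where $L$ is any $\Lambda M$-lattice; here we use
$e_i(k\otimes L)=k\otimes e_iL$.

Now let $x$ be an idempotent $r\times r$ matrix over $RM$. The projective
$R'$-module $x(R'\otimes L)^r$ has constant rank, so the homomorphism
$\rho=[x]\circ d_k$ does not depend on $k$. By \eqref{res} there are unique
virtual characters $\chi_i$ of $G_i$ with
\[
\rho(V)=\sum_i\langle\chi_i,e_iV\rangle\qquad\text{for all $KM$-modules }V.
\]
If the prime $p$ is not invertible in $R$, we may take $k$ of characteristic $p$.
Since $\rho$ kills the kernel of $d_k$, each $\chi_i$ vanishes on the elements of
order divisible by $p$. Lemma \ref{brauer} now gives
$\chi_i=\sum c_{H,\lambda}\Ind_H^{G_i}\lambda$, with $c_{H,\lambda}\in\bbZ$ and
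each $|H|$ invertible in $R$. For every $k$ we have
\[
\langle\Ind_H^{G_i}\lambda,e_iV\rangle=\dim_K\varepsilon_{H,\lambda}V
=[\varepsilon_{H,\lambda}](d_kV),
\]
because $\varepsilon_{H,\lambda}$ acts as an idempotent on the lattice
$L[1/|H|]$. As $d_k$ is surjective, $[x]$ is the sum of the
$c_{H,\lambda}[\varepsilon_{H,\lambda}]$ over all $i$, $H$ and $\lambda$.
\end{proof}

\begin{cor}\label{integral}
Suppose that no prime dividing $N$ is invertible in $R$, as is the case for
$R=\bbZ$. Then $[e_1],\dots,[e_n]$ is a basis of $\calT$, and
\[
\calT^+=\Big\{\sum_it_i[e_i]\ :\ \sum_it_i\dim e_iV\ge0
\text{ for all simple test modules }V\Big\}.
\]
Fix $R\to k$, and let $V_i$ be the simple $kM$-module with apex $i$ for which
$e_iV_i$ is the trivial $kG_i$-module. Then $t\mapsto(t(V_i))_i$ is a bijection
$\calT\to\bbZ^n$.
\end{cor}
\begin{proof}
Only trivial subgroups $H$ occur in Theorem \ref{swan}, and the matrix
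$([e_j](V_i))$ is unitriangular.
\end{proof}

\begin{remark}
Over $\bbZ$, the coordinate $t_i$ of an idempotent $x=\sum c_mm$ is the sum of
the $c_m$ over those $m$ whose idempotent power is $\calJ$-equivalent to $e_i$.
Indeed, this sum is a trace function on $\bbQ M$, so it takes equal values on
idempotent matrices defining isomorphic projective $\bbQ M$-modules, and its
value on $e_j$ is $\delta_{ij}$.
\end{remark}

\section{Constructing idempotents}\label{constructing}

\begin{defn}
A nonzero idempotent is \textbf{primitive} if it is not a sum of two nonzero
orthogonal idempotents. A \textbf{complete system} for a ring is a finite set of
pairwise orthogonal primitive idempotents with sum $1$.
\end{defn}

\begin{remark}
Connectedness of the coefficient ring is no real restriction. If $R$ is any
commutative ring and $RM$ has a complete system, then each idempotent of $R$ is a
sum of members of that system. Hence $R$ is a finite product of connected rings.
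\end{remark}

Let $\calO$ be a Dedekind domain, and let $u,P,Q$ be idempotent matrices over
$\calO M$. Assume that
\begin{equation}\label{hyp}
0\le[P]-[Q]\le[u]\quad\text{on test modules over $\calO/\mfm$, for every maximal
ideal $\mfm$.}
\end{equation}
We will construct an idempotent $x=uxu$ of type $[P]-[Q]$. First we do so with
denominators, and then we remove them.

\begin{defn}
A \textbf{frame} is a quadruple $f=(\alpha,\beta,\gamma,\delta)$ of matrices over
$\calO M$ with $\alpha=u\alpha P$, $\beta=Q\beta P$, $\gamma=P\gamma u$ and
$\delta=P\delta Q$. Put
\[
W(f)=\begin{pmatrix}\gamma\alpha&\delta\\ \beta&0\end{pmatrix}.
\]
Let $\Delta(f)\in\calO$ be the determinant of $W(f)+1-(P\oplus Q)$, acting on the
free $\calO$-module of column vectors over $\calO M$.
\end{defn}

These definitions also make sense over any commutative $\calO$-algebra. If
$\Delta(f)$ is invertible, then $W(f)$ has an inverse
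$\left(\begin{smallmatrix}X&Y\\Z&*\end{smallmatrix}\right)$ in the corner ring
with identity $P\oplus Q$. By the Cayley--Hamilton theorem, $\Delta(f)$ is a
common denominator for its entries. We have
\begin{equation}\label{inv}
\gamma\alpha X=P-\delta Z,\quad X\gamma\alpha=P-Y\beta,\quad
\beta X=0,\quad X\delta=0,\quad Z\delta=Q.
\end{equation}
Define $y(f)=\alpha X\gamma$.

\begin{lemma}\label{rational}
Over any commutative $\calO$-algebra in which $\Delta(f)$ is invertible, $y=y(f)$
is an idempotent with $y=uyu$ and $[y]=[P]-[Q]$.
\end{lemma}
\begin{proof}
By \eqref{inv}, $y^2=\alpha X(P-\delta Z)\gamma=y$, and clearly $y=uyu$. Since
$Z\delta=Q$, the matrix $\delta Z=P\delta ZP$ is an idempotent of type $[Q]$. So
$\gamma(\alpha X)=P-\delta Z$ is an idempotent of type $[P]-[Q]$, and
$y=(\alpha X)\gamma$ has the same type.
\end{proof}

\begin{lemma}\label{local}
For each maximal ideal $\mfm$ there is a frame $f$ with $\Delta(f)\notin\mfm$.
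\end{lemma}
\begin{proof}
Frames over $k=\calO/\mfm$ lift to $\calO$, so we work over $k$. In the projective
left $kM$-module defined by $P$, the projective cover of a simple module $V$
occurs $[P](V)/\dim_k\operatorname{End}(V)$ times. By \eqref{hyp}, the module
defined by $Q$ is therefore a summand of the one defined by $P$. This gives
$\beta$ and $\delta$ with $\beta\delta=Q$. The idempotent $P-\delta\beta$ has
type $[P]-[Q]\le[u]$, so in the same way there are $\alpha$ and $\gamma$ with
$\gamma\alpha=P-\delta\beta$. Then $W(f)^2=P\oplus Q$, and so $\Delta(f)\ne0$ in
$k$.
\end{proof}

\begin{lemma}\label{frames}
There are frames $f=(\alpha,\beta,\gamma,\delta)$ and
$f'=(\alpha',\beta',\gamma',\delta')$ such that, with
$f''=(\alpha,\beta,\gamma',\delta')$, the elements $\Delta=\Delta(f)$,
$\Delta'=\Delta(f')$ and $\Delta''=\Delta(f'')$ are nonzero and
$\Delta\calO+\Delta'\calO=\calO$.
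\end{lemma}
\begin{proof}
By the Chinese remainder theorem, we can prescribe a frame modulo finitely many
maximal ideals. If $\calO$ has only finitely many, use Lemma \ref{local} at each
of them to make $\Delta$ a unit, and take $f'=f$. Otherwise choose $\mfm_0$, and
choose $f$ with $\Delta\notin\mfm_0$. Choose $f'$ congruent to $f$ modulo
$\mfm_0$, and as in Lemma \ref{local} modulo each of the finitely many $\mfm$
containing $\Delta$. Then $\Delta'\equiv\Delta''\equiv\Delta$ modulo $\mfm_0$, and
no maximal ideal contains both $\Delta$ and $\Delta'$.
\end{proof}

Fix such frames, and write $y,y',y''$ for $y(f),y(f'),y(f'')$.

\begin{lemma}\label{hybrid}
We have $yy''=y''$, $y''y=y$, $y''y'=y''$ and $y'y''=y'$.
\end{lemma}
\begin{proof}
Apply \eqref{inv} to the three frames, with the obvious notation. Since
$\beta X''=\beta X=0$,
\[
yy''=\alpha(P-Y\beta)X''\gamma'=y'',\qquad
y''y=\alpha(P-Y''\beta)X\gamma=y.
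\]
Since $X''\delta'=X'\delta'=0$,
\[
y''y'=\alpha X''(P-\delta'Z')\gamma'=y'',\qquad
y'y''=\alpha'X'(P-\delta'Z'')\gamma'=y'.\qedhere
\]
\end{proof}

\begin{defn}
Put $d=\Delta^2\Delta'(\Delta'')^2$. Choose $\nu\in\calO$ such that, for each
maximal ideal $\mfm$ containing $d$,
\[
\nu\equiv\begin{cases}1&\text{if }\Delta\in\mfm,\\0&\text{if }\Delta\notin\mfm
\end{cases}\pmod{\mfm^{v_\mfm(d)+1}},
\]
where $v_\mfm$ is the valuation at $\mfm$. Define
\[
\Split(u;P,Q)=z+\nu(1-z)\,y'z,\qquad\text{where }z=(1-\nu)y+\nu y''.
\]
\end{defn}

\begin{propn}\label{split}
The matrix $x=\Split(u;P,Q)$ has entries in $\calO M$. It is idempotent, $x=uxu$,
and $[x]=[P]-[Q]$ on all test modules for $\calO$.
\end{propn}
\begin{proof}
Replace $\nu$ by an indeterminate $s$ to obtain polynomials $z(s)$ and $x(s)$. By
Lemma \ref{hybrid}, $z(s)$ is idempotent, with $yz(s)=z(s)$ and $z(s)y=y$. Hence
$x(s)$ is idempotent, with $x(s)z(s)=x(s)$ and $z(s)x(s)=z(s)$. Clearly
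$x(s)=ux(s)u$. Moreover
\[
x(0)=y,\qquad x(1)=y''+(1-y'')y'y''=y',
\]
and $d\,x(s)$ has coefficients over $\calO M$.

Over $\calO[1/d]$, the relations above show that $x=x(\nu)$, $z$ and $y$ are all
defined and have the same type. This type is $[P]-[Q]$, by Lemma \ref{rational}.
Now let $\mfm$ contain $d$. If $\Delta\in\mfm$, then $\Delta'\notin\mfm$, so $y'$
is defined over the localization $\calO_\mfm$. The difference $x(\nu)-x(1)$ is
$(\nu-1)/d$ times a matrix over $\calO M$. Hence $x$ is defined over
$\calO_\mfm$ and is congruent to $y'$ modulo $\mfm$. If $\Delta\notin\mfm$, the
same argument with $x(0)$ shows that $x$ is defined over $\calO_\mfm$ and is
congruent to $y$. In both cases Lemma \ref{rational} gives the right type in
residue fields at $\mfm$. Being defined over every $\calO_\mfm$, the matrix $x$
is defined over $\calO$.
\end{proof}

As a first application, we describe $\calT$ for Dedekind domains that may lack
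roots of unity.

\begin{propn}\label{dedekind}
If $R$ is a Dedekind domain, then $\calT$ is generated by the types of idempotent
matrices over the group rings $RG_1,\dots,RG_n$.
\end{propn}
\begin{proof}
We show by induction on $i$ that a type $t=[P]-[Q]$ which vanishes on the simple
test modules of apex greater than $i$ lies in the subgroup so generated. For
$i=0$ we have $t=0$, and $i=n$ is the claim.

Let $i\ge1$. Simple modules have dimension at most $|M|$, so
$t'=t+c([e_1]+\dots+[e_i])$ is nonnegative for a large integer $c$. It still
vanishes on simple modules of apex greater than $i$. Write $t'=[P']-[Q]$. Then
$x=\Split(P';P',Q)$ has type $t'$.

Let $A$ be the quotient of $RM$ by the span of $\{m: e_i\notin MmM\}$, so that
$e_iAe_i=RG_i$. Every simple module of $A/Ae_iA$ is a test module of apex greater
than $i$, so $x$ annihilates it. An idempotent in the Jacobson radical is zero.
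Therefore the image $\bar x$ of $x$ over $A$ has entries in $Ae_iA$, and we can
write $\bar x=ab$ with rectangular matrices $a=\bar xae_i$ and $b=e_ib\bar x$.
Then $g=ba$ is an idempotent matrix over $RG_i$. The simple test modules of apex
$i$ are $A$-modules, so $[g]$ agrees with $t'$ on them. It vanishes on those of
larger apex. The induction hypothesis now applies to $t'-[g]$.
\end{proof}

We can now build complete systems. If $R$ is a Dedekind domain, put $\calO=R$. If
instead we assume that $R$ has enough roots of unity for $M$, let $\calO$ be the
localization of $\bbZ[\zeta_{N_0}]$ at the elements that become invertible in
$R$.

\begin{lemma}\label{base}
In both cases $\calO$ is a Dedekind domain, each of its maximal ideals lies under
a prime ideal of $R$, and each $t\in\calT$ is of the form $[P]-[Q]$ for idempotent
matrices $P,Q$ over $\calO M$.
\end{lemma}
\begin{proof}
Only the second case needs proof. A localization of a Dedekind domain is a
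Dedekind domain. Since $\bbZ[\zeta_{N_0}]$ has finite class number, a power of a
maximal ideal $\mfm$ of $\calO$ is generated by an element $a$ of
$\bbZ[\zeta_{N_0}]$. As $a$ is not a unit of $\calO$, it is not a unit of $R$. A
maximal ideal of $R$ containing it lies over $\mfm$. The last claim is Theorem
\ref{swan}, since each $\varepsilon_{H,\lambda}$ is defined over $\calO$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a finite monoid. Let $R$ be a Dedekind domain, or a connected
commutative ring with enough roots of unity for $M$. Write $[1]=t_1+\dots+t_r$ as
a sum of atoms, and write $t_j=[P_j]-[Q_j]$ over $\calO M$. Then the elements
\[
x_j=\Split(1-x_1-\dots-x_{j-1};\,P_j,Q_j),\qquad j=1,\dots,r,
\]
form a complete system of primitive orthogonal idempotents for $RM$, and
$[x_j]=t_j$.

If $R$ is a Dedekind domain, then an idempotent of $RM$ is primitive if and only
if its type is an atom. So the lists of types of the complete systems of $RM$ are
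exactly the decompositions of $[1]$ into atoms.
\end{thm}
\begin{proof}
Suppose that $x_1,\dots,x_{j-1}$ are orthogonal idempotents of $\calO M$ whose
images in $RM$ have types $t_1,\dots,t_{j-1}$. The idempotent
$u=1-x_1-\dots-x_{j-1}$ has type $t_j+\dots+t_r\ge t_j\ge0$ over $R$. By Lemma
\ref{base}, a test module over $\calO/\mfm$ becomes a test module for $R$ after a
field extension. So \eqref{hyp} holds. By Proposition \ref{split}, $x_j$ is an
idempotent of type $t_j$ orthogonal to its predecessors. The idempotent
$1-\sum_jx_j$ has type $0$, so it vanishes in $RM$ by Lemma \ref{basic}. By the
same lemma, an idempotent whose type is an atom is primitive.

Finally, let $R$ be a Dedekind domain, and let $u\ne0$ be an idempotent whose type
is not an atom. Proposition \ref{split} gives an idempotent $x=uxu$ with
$[x]\ne0$ and $[x]\ne[u]$. Then $u=x+(u-x)$ is not primitive.
\end{proof}

\begin{eg}
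Let $M$ be $\calR$-trivial, with the lattice $\calL$ and the content morphism
$C:M\to\calL$ of \cite{BBBS}. Its subgroups are trivial, so $R$ may be any
connected ring. For $J\in\calL$, let $\theta_J$ be the one-dimensional module on
which $m$ acts as $1$ if $C(m)\preceq J$ and as $0$ otherwise. There are at most
$|\calL|$ regular $\calJ$-classes, so over every field these are all the simple
modules. Thus $\calT^+=\mathbb{N}^{\calL}$, and Theorem \ref{main} gives one
idempotent for each $J\in\calL$, as in \cite{BBBS, NRS}.
\end{eg}

\begin{remark}
Over $\bbZ$ the construction is an algorithm. If $0\le t\le[1]$, the inequalities
$0\le t(V_i)\le|M|$ bound the coordinates of $t$ in Corollary \ref{integral} one
after another. So there are finitely many candidates for $t$. Condition
\eqref{hyp} holds if and only if $\Delta$, as a polynomial in the coordinates of a
frame, has coprime coefficients. This follows from Lemma \ref{local}, and from
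Lemma \ref{rational} applied over algebraically closed fields. The frames of Lemma
\ref{frames} are found by finite searches modulo primes.
\end{remark}

\begin{remark}
We do not treat connected rings that are neither Dedekind domains nor have enough
roots of unity. There the answer depends on Diophantine properties of $R$. For
instance, if $M$ is the quaternion group and $R$ is a connected $\bbQ$-algebra,
then the quaternion factor of $RM$ has a nontrivial idempotent exactly when $-1$
is a sum of three squares in $R$.
\end{remark}

\section{The cost of finding a complete system}\label{hard}

In this section $R=\bbZ$. We first build a monoid whose cone encodes a system of
linear inequalities. We then glue many copies of it together, in such a way that
every complete system must exhibit a solution in at least one copy.

Let $\ell=(\ell_{si})$ be an integer matrix with at least two columns and with no
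zero row or column. Write $\ell_{si}^\pm=\max(\pm\ell_{si},0)$. For $p=2,3$, let
$D_p$ be the square matrix of size $p+1$ with zeros on the diagonal and ones
elsewhere. It has corank one in characteristic $p$ and is invertible in every
other characteristic. Let $E_{si}$ be the direct sum of $\ell_{si}^+$ copies of
$D_2$ and $\ell_{si}^-$ copies of $D_3$, with index set $X_{si}$. Put
\[
E=\bigoplus_{s,i}E_{si},\qquad X_s=\bigsqcup_iX_{si},\qquad X=\bigsqcup_sX_s.
\]
Adjoin a point $*$ to $X$, with zero row and column in $E$.

\begin{defn}
The monoid $M_\ell$ consists of the following maps of $X\cup\{*\}$ to itself:
\begin{enumerate}
\item the identity $1$, and the constant map $0$ with value $*$;
\item for each $i$, the map $a_i$ fixing $\bigcup_sX_{si}$ and sending all other
points to $*$;
\item for each $s$ and $x,y\in X_s$, the map $b_{yx}$ sending $y'$ to $y$ if
$E(x,y')=1$, and to $*$ otherwise.
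\end{enumerate}
\end{defn}

We have $a_ia_j=0$ for $i\ne j$. The product $b_{yx}b_{y'x'}$ is $b_{yx'}$ or $0$
according as $E(x,y')$ is $1$ or $0$, and each of $a_ib_{yx}$ and $b_{yx}a_i$ is
$b_{yx}$ or $0$. So $M_\ell$ is a monoid with trivial subgroups. Its
$\calJ$-classes are $\{1\}$, $\{0\}$, the $\{a_i\}$, and the sets
$\{b_{yx}:x,y\in X_s\}$. For each $m\in M_\ell$ and $x\in X\cup\{*\}$ there is a
point $xm$ with $E(xm,y)=E(x,my)$ for all $y$.

Over a field $k$, let $\triv$ be the trivial module. Let $\unit$ be the
one-dimensional module on which only $1$ acts nontrivially, and $\theta_i$ the one
on which only $1$ and $a_i$ do; here ``nontrivially'' means ``not as zero''. Let
$V_s$ be the quotient of $kX_s$ by the null space of $E$, where $*$ is identified
with zero. It is simple, since $b_{yx}v=E(x,v)y$. By Theorem \ref{cmp} these are
all the simple modules. We write $V_s^p$ when $k$ has characteristic $p\ge0$.

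\begin{lemma}\label{cone}
A type $t$ of $M_\ell$ is determined by the integers $t(\triv)$, $t(\unit)$,
$t(\theta_i)$ and $t(V_s^0)$, which are arbitrary. We have $t(V_s^p)=t(V_s^0)$ for
$p\ne2,3$, and
\begin{equation}\label{drop}
t(V_s^2)=t(V_s^0)-\sum_i\ell_{si}^+\,t(\theta_i),\qquad
t(V_s^3)=t(V_s^0)-\sum_i\ell_{si}^-\,t(\theta_i).
\end{equation}
\end{lemma}
\begin{proof}
By Corollary \ref{integral}, the first claim holds, and it is enough to check the
formulas on the idempotents of $M_\ell$. An idempotent $m$ acts on $V_s$ with the
rank of the matrix $(E(x,my))_{x,y\in X_s}$. For $a_i$ this is the rank of
$E_{si}$, for $1$ it is the sum of these ranks, and for the other idempotents it
does not depend on $k$.
\end{proof}

We turn to the gluing. Let $Z$ consist of $*$ and five disjoint copies of $X$, with
the diagonal action of $M_\ell$. Let $F$ be the direct sum of five copies of $E$,
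indexed by $Z$, with one zero row and column at $*$. There is a matrix $H$ with
entries in $\{0,1,2\}$ such that $F\equiv FHF$ modulo $3$. Hence there are
$x_j,y_j\in Z$, for $1\le j\le w$ with $w\le2|Z|^2$, such that
\begin{equation}\label{factor}
F(x,y)\equiv\sum_{j=1}^wF(x,y_j)F(x_j,y)\pmod3.
\end{equation}
Choose a prime $q$ between $400|X|^2$ and $800|X|^2$; then $w\le q$. Choose $h$
with $3^h\le q^2<3^{h+1}$. Since $4>3^{5/4}$, we have
$4^h\ge q^{5/2}/4\ge5q^2|X|$.

For each of the $q^2$ functions $c(j)=c_0+c_1j$ on $\bbF_q$, take a copy $Z_c$ of
$Z$, with its matrix $F$. Take one further set $Z_\infty$, on which $F$ is the
$h$-th tensor power of $D_3$ bordered by a zero row and column at a point $*$. Let
$\Omega$ be the disjoint union of these $q^2+1$ blocks.

For each pair of blocks we choose $y_{cc'}\in Z_c$ and $x_{cc'}\in Z_{c'}$. If
$c\neq c'$ are functions with $c(j)=c'(j)$ for some $j\in\{1,\dots,w\}$, then $j$
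is unique, and we take the copies of $y_j$ and $x_j$. In all other cases we take
the points $*$. For $x\in Z_c$ and $y\in Z_{c'}$, define
\[
S(x,y)=\begin{cases}(-1)^{F(x,y)}&\text{if }c=c',\\
(-1)^{F(x,y_{cc'})+F(x_{cc'},y)}&\text{if }c\ne c'.\end{cases}
\]

\begin{lemma}\label{ranks}
The rank of $S$ is less than $5q^2$ in characteristic $3$. It is at least
$1+5q^2|X|$ in every characteristic other than $2$ and $3$.
\end{lemma}
\begin{proof}
If a $0$--$1$ matrix $B$ has a zero row and a zero column, then the matrix with
entries $(-1)^{B(x,y)}=1-2B(x,y)$ has rank $1+\operatorname{rank}B$ in any
characteristic other than $2$. Applied to the block $Z_\infty$, this gives the
second claim.

Modulo $3$ we have $(-1)^b\equiv1+b$ for $b\in\{0,1\}$. So $S\equiv S_1+S_2+S_3$,
where
\[
S_2(x,y)=1+F(x,y_{cc'}),\qquad S_3(x,y)=F(x_{cc'},y),
\]
and $S_1(x,y)$ is $F(x,y)$ if $c=c'$ and $F(x,y_{cc'})F(x_{cc'},y)$ otherwise. The
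matrix $S_2$ has at most $q^2+1$ distinct columns, and $S_3$ has at most $q^2+1$
distinct rows. The block $Z_\infty$ is a direct summand of $S_1$ of rank $3^h$. For
$1\le j\le w$ and $v\in\bbF_q$, consider the matrix with entries
$F(x,y_j)F(x_j,y)$ where $c(j)=c'(j)=v$, and zeros elsewhere. It has rank at most
one, and by \eqref{factor} the rest of $S_1$ is the sum of these $wq$ matrices. So
$S$ has rank at most $wq+3^h+2(q^2+1)\le4q^2+2<5q^2$.
\end{proof}

Extend $S$ linearly in its second variable. Let $K$ be the set of operators on
$\bbZ\Omega$ of the form $v\mapsto\pm S(x,v)y$, with $x,y\in\Omega$. For
$c\ne\infty$, let $\pi_c:\bbZ\Omega\to\bbZ Z_c$ be the linear map that fixes $Z_c$
and sends $y\in Z_{c'}$ to $S(x_{cc'},y)\,y_{cc'}$ for $c'\ne c$. For
$m\in M_\ell\setminus\{1\}$, put $m_c=m\pi_c$. Here $*$ is an ordinary basis
vector. Define
\[
\widehat M_\ell=\{1\}\ \sqcup\ \{m_c:m\in M_\ell\setminus\{0,1\},\ c\ne\infty\}\
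\sqcup\ K.
\]
The operators $m_c$ listed here are distinct and have rank greater than one.

\begin{lemma}\label{glued}
The set $\widehat M_\ell$ is a monoid whose subgroups have order at most $2$. Its
simple modules over a field $k$ are $\triv$, $\unit$, copies $\theta_{c,i}$ and
$V_{c,s}$ of $\theta_i$ and $V_s$ for each $c\ne\infty$, and, if
$\operatorname{char}k\ne2$, a module $U$ of dimension $\operatorname{rank}_kS$. The
values of a type $t$ on $\triv$, $\unit$, $\theta_{c,i}$ and $V_{c,s}^0$ are
arbitrary and determine $t$, and the formulas of Lemma \ref{cone} hold in each
copy. If $t(\unit)=0$, then
\begin{equation}\label{budget}
t(U)=t(\triv)+5\sum_{c,s}t(V_{c,s}).
\end{equation}
\end{lemma}
\begin{proof}
For $x\in Z_c$ we have $S(x,v)=S(x,\pi_cv)$, and hence $S(x,m_cv)=S(xm,v)$. For
$x\in Z_{c'}$ with $c'\ne c$, the functional $S(x,\cdot)$ agrees on $\bbZ Z_c$ with
$\pm S(x_{c'c},\cdot)$. So for every $x\in\Omega$ there is an $x'$ with
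\begin{equation}\label{adjoint}
S(x,m_c\,\cdot\,)=\pm S(x',\cdot\,).
\end{equation}
Thus $Km_c\subseteq K$. Also $m_cK\subseteq K$, since $m_c$ permutes no signs other
than by sending basis vectors to signed basis vectors. We have $m_cm'_c=(mm')_c$,
and $0_c$ is the element $v\mapsto S(*,v)\,*$ of $K$, with $*\in Z_c$. If
$c'\ne c$, then $m_c$ agrees on $\bbZ Z_{c'}$ with the element
$v\mapsto S(x_{cc'},v)\,my_{cc'}$ of $K$, so $m_cm'_{c'}\in K$. Therefore
$\widehat M_\ell$ is a monoid and $K$ is an ideal.

All entries of $S$ are $\pm1$, so $K$ is a single $\calJ$-class, with maximal
subgroups of order $2$. The other $\calJ$-classes are $\{1\}$ and the copies of the
classes of $M_\ell$ other than $\{0\}$ and $\{1\}$. The modules $\theta_{c,i}$ and
$V_{c,s}$ are obtained by letting $K$ and the other copies act as zero. Let $U$ be
the quotient of $k\Omega$ by the null space of $S$, which is a submodule by
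\eqref{adjoint}. The operators in $K$ show that $U$ is simple, and it is
nontrivial if $\operatorname{char}k\ne2$. The list is complete by Theorem
\ref{cmp}. The assertions about values of types follow as in Lemma \ref{cone}.

By Corollary \ref{integral}, a type with $t(\unit)=0$ is a combination of types of
idempotents of $\widehat M_\ell$ other than $1$. For an idempotent in $K$, both
sides of \eqref{budget} equal $1$. An idempotent $m_c$ acts on $U$ with the rank of
the matrix $(S(x,m_cy))_{x,y\in\Omega}$. Up to sign, each row and each column of
this matrix equals one indexed by $Z_c$. So its rank is that of
$((-1)^{F(x,my)})_{x,y\in Z}$. By the observation opening the proof of Lemma
\ref{ranks}, this is $1+5\sum_s[m](V_s)$.
\end{proof}

Call a set $B$ of columns of $\ell$ a \textbf{solution} if $B$ is nonempty and
$\sum_{i\in B}\ell_{si}\le0$ for all $s$.

\begin{propn}\label{reveal}
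Suppose that $\ell$ has a solution. In any complete system for
$\bbZ\widehat M_\ell$, let $x$ be the unique member in which $1$ has odd
coefficient. Then for some $c$, the set
\[
B_c=\{i:(a_i)_c\text{ has odd coefficient in }x\}
\]
is a solution.
\end{propn}
\begin{proof}
The coefficient of $1$ in an idempotent is its rank on $\unit$. So $x$ exists, is
unique, and has $[x](\unit)=1$. Put $u=1-x$. The rank $[u](\theta_{c,i})$ is $0$ or
$1$ and equals the coefficient of $(a_i)_c$ in $u$. Thus
$B_c=\{i:[u](\theta_{c,i})=1\}$.

In characteristic $3$, equation \eqref{budget} and Lemma \ref{ranks} give
\[
5\sum_{c,s}[u](V_{c,s}^3)\le[u](U)\le\dim U<5q^2.
\]
So there is a $c$ with $[u](V_{c,s}^3)=0$ for all $s$. By \eqref{drop},
\[
0\le[u](V_{c,s}^2)=-\sum_{i\in B_c}\ell_{si}\qquad\text{for all }s.
\]
It remains to show that $B_c$ is nonempty.

Suppose it is empty. By \eqref{drop}, $[u]$ then vanishes on all the simple modules
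of the copy $c$, in every characteristic. Let $B$ be a solution. Define a type $t$
by letting $t(\theta_{c,i})$ be $1$ for $i\in B$ and $0$ otherwise, putting
$t(V_{c,s}^0)=\sum_{i\in B}\ell_{si}^-$, and setting all the other coordinates to
zero. Then $t(V_{c,s}^3)=0$ and $t(V_{c,s}^2)=-\sum_{i\in B}\ell_{si}\geq 0$. With
\eqref{budget}, this shows that $t\ge0$.

We claim that $[u]+t\le[1]$. On the simple modules other than $U$, this is clear:
$t$ is supported on the copy $c$, where $[u]$ vanishes, and
$t(V_{c,s}^p)\le\sum_i\ell_{si}^-\le\dim V_{c,s}^p$. In characteristic $3$ we have
$t(U)=0$. In characteristics other than $2$ and $3$, equation \eqref{budget} and
Lemma \ref{ranks} give
\[
([u]+t)(U)\le1+5q^2|X|\le\dim U.
\]
Hence $0\le t\le[x]$. Now $t\ne0$ since $B\ne\emptyset$, and $t\ne[x]$ since
$t(\unit)=0$. So $[x]$ is not an atom, and $x$ is not primitive by Theorem
\ref{main}. This is a contradiction.
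\end{proof}

\begin{thm}\label{np}
Suppose there is a polynomial time algorithm which, given the multiplication table
of a finite monoid $M$ whose subgroups have order at most $2$, outputs the
reduction modulo $2$ of some complete system of primitive orthogonal idempotents
for $\bbZ M$. Then $\mathrm{P}=\mathrm{NP}$.
\end{thm}
\begin{proof}
It is NP-complete to decide whether a given family of nonempty subsets of a finite
set $Y$ contains a partition of $Y$ \cite{Ka}. Let $\ell$ have a column
$(\mathbf1_A,-\mathbf1_A)$ for each set $A$ in the family, where $\mathbf1_A$ is
the indicator vector, and a last column $(-\mathbf1_Y,\mathbf1_Y)$. A solution must
have sum zero. So the solutions are exactly the partitions of $Y$ in the family,
together with the last column.

The numbers $|X|$, $q$, $|\Omega|$ and $|\widehat M_\ell|$ are polynomially
bounded, and the multiplication table of $\widehat M_\ell$ can be computed in
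polynomial time. Run the algorithm on it, and test each of the $q^2$ sets $B_c$.
By Proposition \ref{reveal}, a partition exists if and only if one of these sets
is a solution.
\end{proof}

\section*{Appendix: Two examples}

In the first example below the decomposition of $[1]$ into atoms is unique, and in
the second it is not. In both, $R=\bbZ$.

\subsection*{Idempotents for the full transformation monoid}

Let $T_n$ be the monoid of all maps from $\{1,\dots,n\}$ to itself. For
$B\subseteq\{2,\dots,n\}$, let $\eta_B$ fix the points of $B$ and send all other
points to $1$. These idempotents represent all $n$ regular $\calJ$-classes, and
$\eta_B\eta_{B'}=\eta_{B\cap B'}$. By M\"obius inversion, the elements
\[
x_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\eta_B,\qquad
A\subseteq\{2,\dots,n\},
\]
are orthogonal idempotents with sum $1$. The type of $x_A$ depends only on $j=|A|$;
call it $t_j$. By Corollary \ref{integral} and unitriangularity,
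$t_0,\dots,t_{n-1}$ is a basis of $\calT$.

Let $V\subset\bbQ^n$ be the submodule of vectors with sum zero. The element
$\eta_B$ has rank $\binom{|B|}{i}$ on the exterior power $\bigwedge^iV$, and so
$t_j(\bigwedge^iV)=\delta_{ij}$. Hence $\calT^+$ consists of the nonnegative
combinations of the $t_j$, and these are its only atoms. By Theorem \ref{main},
the $x_A$ form a complete system for $\bbZ T_n$. Moreover, \emph{every} complete
system for $\bbZ T_n$ has exactly $2^{n-1}$ members, of which $\binom{n-1}{j}$ have
type $t_j$.

\subsection*{Complete systems of different sizes}

Take $M_\ell$ with $\ell=(r\ \ {-r})$, for an integer $r\ge1$. It has $49r^2+4$
elements and trivial subgroups. By Lemma \ref{cone}, the coordinates $t(\triv)$ and
$t(\unit)$ occur in no inequality with the others, so each contributes one member
to every complete system. In the remaining coordinates
$(a,b;v)=(t(\theta_1),t(\theta_2);t(V_1^0))$, the cone is given by
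\[
a\ge0,\qquad b\ge0,\qquad v\ge r\max(a,b).
\]
The identity has coordinates $(1,1;7r)$. Its decompositions into atoms are
\[
(1,0;r)+(0,1;r)+5r\,(0,0;1)\qquad\text{and}\qquad(1,1;r)+6r\,(0,0;1).
\]
By Theorem \ref{main}, the complete systems of $\bbZ M_\ell$ have either $5r+4$ or
$6r+3$ members, and both sizes occur. Their difference is unbounded. For $r=2$ we
obtain a monoid of order $200$ with complete systems of sizes $14$ and $15$.

\small
\begin{thebibliography}{99}

\bibitem{BBS} J.~Bastidas, S.~Brauner and F.~Saliola, Left regular bands of groups
and the Mantaci--Reutenauer algebra, arXiv:2306.14985.

\bibitem{BL} D.~J.~Benson and K.~J.~Lim, Projective modules and cohomology for
integral basic algebras, arXiv:2407.05531.

\bibitem{BBBS} C.~Berg, N.~Bergeron, S.~Bhargava and F.~Saliola, Primitive
orthogonal idempotents for $R$-trivial monoids, \emph{J. Algebra} 348 (2011),
446--461; arXiv:1009.4943.

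\bibitem{Bre} M.~R.~Bremner, How to compute the Wedderburn decomposition of a
finite-dimensional associative algebra, arXiv:1008.2006.

\bibitem{Br} K.~S.~Brown, Semigroups, rings, and Markov chains, \emph{J. Theoret.
Probab.} 13 (2000), 871--938.

\bibitem{Co} D.~B.~Coleman, Idempotents in group rings, \emph{Proc. Amer. Math.
Soc.} 17 (1966), 962.

\bibitem{De} T.~Denton, A combinatorial formula for orthogonal idempotents in the
$0$-Hecke algebra of the symmetric group, arXiv:1008.2401.

\bibitem{DHST} T.~Denton, F.~Hivert, A.~Schilling and N.~M.~Thi\'ery, On the
representation theory of finite $\calJ$-trivial monoids, arXiv:1010.3455.

\bibitem{Ja} H.~Jacobinski, Genera and decompositions of lattices over orders,
\emph{Acta Math.} 121 (1968), 1--29.

\bibitem{Ka} R.~M.~Karp, Reducibility among combinatorial problems, in
\emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

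\bibitem{LS} H.~W.~Lenstra, Jr. and A.~Silverberg, Roots of unity in orders,
arXiv:1509.02612.

\bibitem{LO} L.~S.~Levy and C.~J.~Odenthal, Package deal theorems and splitting
orders in dimension 1, \emph{Trans. Amer. Math. Soc.} 348 (1996), 3457--3503.

\bibitem{NRS} E.~Nijholt, B.~Rink and S.~Schwenker, A new algorithm for computing
idempotents of $\calR$-trivial monoids, arXiv:1906.02844.

\bibitem{Sa} F.~V.~Saliola, The quiver of the semigroup algebra of a left regular
band, \emph{Internat. J. Algebra Comput.} 17 (2007), 1593--1610.

\bibitem{Se} J.-P.~Serre, \emph{Linear Representations of Finite Groups},
Springer, 1977.

\bibitem{StBook} B.~Steinberg, \emph{Representation Theory of Finite Monoids},
Springer, 2016.

\bibitem{St23} B.~Steinberg, The modular representation theory of monoids,
arXiv:2305.08251.

\bibitem{St24} B.~Steinberg, Topology and monoid representations II: left regular
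bands of groups and Hsiao's monoid of ordered $G$-partitions, arXiv:2404.03475.

\bibitem{St26} B.~Steinberg, Integral quiver presentations for $\calR$-trivial
semigroup algebras, arXiv:2609.15874.

\bibitem{Sw} R.~G.~Swan, Induced representations and projective modules,
\emph{Ann. of Math.} 71 (1960), 552--578.

\end{thebibliography}
\end{document}
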